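# Finite-temperature freezing in the curvature-frustrated XY model on hyperbolic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the uniformly frustrated XY model on the infinite heptagonal lattice has a frozen phase at positive temperature. Simulations of open patches had suggested a glass transition only at $T=0$. For every hyperbolic tiling $\{p,q\}$ with $p\ge6$ and every flux, we construct an equilibrium state whose spin autocorrelation stays above $1-KT$ for all times. The Edwards–Anderson parameter obeys the same bound, and the vortex pattern is frozen. Spin correlations nevertheless decay exponentially in space, so the state contains uncountably many pure states that are not related by rotation. On open patches of $N$ sites the spin-glass susceptibility is $O(N^{1-cT})$, so the replica overlap vanishes even where the bulk can freeze.

---

A frustrated system cannot satisfy all of its interactions, and at low temperature it may either stay fluid or freeze into one of many irregular patterns. Curved surfaces raise this question without any disorder, because a spin carried around a closed loop comes back rotated. Baek, Shima, and Kim [1] simulated the resulting XY model on open patches of the heptagonal lattice with up to seven layers. They saw drifting vortices, an Arrhenius relaxation time, and no power-law growth of the spin-glass susceptibility with size. They inferred a glass temperature $T_g=0$.

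Results on related models do not settle the matter. Without frustration, a vortex on the hyperbolic plane has finite energy [2] and spin waves destroy the magnetization of open patches [3], although continuous spins can order on trees and hyperbolic lattices [4]. The usual proofs of continuous symmetry breaking need correlation inequalities, reflection positivity, a known ground state, or disorder on the Nishimori line [5]. None of these is available here. Frustrated Ising models on hyperbolic lattices can remain liquid down to $T=0$ [6]. Glass order without disorder has been proved for multispin Ising models on expander graphs, but the hypotheses of that proof have not been verified for hyperbolic tilings [7]. We know of no earlier proof of a transition at $T>0$ in the model of Ref. [1].

Since a finite fraction of a hyperbolic patch lies on its boundary, there are two ways to look for order. One may average over open patches, or one may study Gibbs states of the infinite lattice, which describe the deep interior under general boundary conditions. The two already give different transition temperatures for the Ising model [8].

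In this paper we show that the infinite lattice freezes at positive temperature, and that the replica overlap on open patches does not register this. The proof needs no knowledge of the ground states. Its main step is a rigidity estimate: a small change between two equilibrium configurations must be as small as the thermal noise. Continuous time evolution can then never produce a large change.

Let the hyperbolic plane be tiled by regular $p$-gons, with $q$ of them at each site and $(p-2)(q-2)>4$. For a directed bond $e=(x,y)$ with plaquette $P$ on its left and $P'$ on its right, write

$$
(d\phi)_e=\phi_x-\phi_y,\qquad (\partial a)_P=\sum_{e\in P}a_e,\qquad (\partial^*h)_e=h_P-h_{P'} ,
$$

where the sum is counterclockwise. Bond fields change sign under reversal, and sums and norms count each bond once. In units with $J=k_B=1$ the Hamiltonian is

$$
\mathcal H=-\sum_e\cos\theta_e,\qquad \theta=d\phi-\psi,\qquad \partial\psi=2\pi f . \tag{1}
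$$

The model of Ref. [1] has $\{p,q\}=\{7,3\}$ and $f=-1/6$. We reduce $\theta_e$ to $(-\pi,\pi)$ and define the integer vorticity by $(\partial\theta)_P=2\pi(n_P-f)$.

The dynamics is continuous-time Metropolis, in which each spin receives uniformly random proposals at rate one. Every Gibbs state is reversible for it and is a unique mixture of pure states $\lambda$ [9]. The autocorrelation and the Edwards–Anderson parameter are

$$
C(t)=\mathbb E\cos[\phi_x(t)-\phi_x(0)],\qquad q_{EA}=\mathbb E\,|\langle e^{i\phi_x}\rangle_\lambda|^2 .
$$

The autocorrelation measured in Ref. [1] is the modulus of a spatial average, so its mean is at least $C(t)$. Throughout, $K$ and $c$ are positive constants that depend only on $p$ and $q$ and may change from line to line.

**Theorem.** *Let $p\ge6$, let $f$ be arbitrary, and let $0<T\le1$. There is a Gibbs state $\mu$ of Eq. (1) such that, for all $t\ge0$,*

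$$
C(t)\ge1-KT,\qquad q_{EA}\ge1-KT,\qquad \mathbb P[n_P(t)\ne n_P(0)]\le KT. \tag{2}
$$

*Its mean vorticity is $f$, and for sites at distance $R$,*

$$
|\mathbb E\,e^{i(\phi_x-\phi_y)}|\le Ke^{-cTR}. \tag{3}
$$

*If $KT<1$, then $\mu$ is not a mixture of countably many pure states and their global rotations. The bound (3) also holds on every open patch of $N$ sites, where*

$$
\chi_{SG}\equiv\frac1N\sum_{x,y}|\mathbb E\,e^{i(\phi_x-\phi_y)}|^2\le KN^{1-cT}. \tag{4}
$$

At high temperature Dobrushin's criterion [9] gives a unique Gibbs state, which has $q_{EA}=0$. If $T_g$ is the supremum of the temperatures at which some Gibbs state has $q_{EA}>0$, we therefore obtain $0<T_g<\infty$. The linear correction in Eq. (2) has the right order, since fluctuations in a bounded local field already give $1-q_{EA}\ge cT$.

We begin with the class of random fields to be used. Let $\Gamma$ be the group of orientation-preserving symmetries of the tiling. It acts simply transitively on directed bonds, and hence on *corners*, meaning incident pairs $(x,P)$. Place independent fair bits on the directed bonds. A *weak factor* is a weak limit of fields computed from such bits by $\Gamma$-equivariant rules of finite range. This class is closed under weak limits, under adding independent identically distributed noise, and under measurable equivariant maps, since the latter can be approximated by continuous local ones [10].

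A square-integrable weak factor $g$ on the corners obeys

$$
\operatorname{Var}g\le K\,\mathbb E(\operatorname{osc}_e g)^2, \tag{5}
$$

where $\operatorname{osc}_e g$ is the oscillation over the four corners at the bond $e$. Indeed, for a finite-range rule we may expand $g-\mathbb Eg$ in products of bits. The group permutes these products with finite stabilizers, so Eq. (5) is Kesten's spectral gap for the nonamenable group $\Gamma$ [11]. It then passes to limits. Site fields and plaquette fields are special cases.

For jointly invariant square-integrable fields $A$ on sites and $B$ on plaquettes we also have

$$
\mathbb E[(dA)_e(\partial^*B)_e]=0, \tag{6}
$$

because the four products $A_xB_P$ in this expression have equal means and their signs cancel. Finally, every invariant bond field has mean zero, because a half-turn reverses the bond.

To construct $\mu$, we first treat the bond angles as separate variables and impose the flux softly:

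$$
\mathcal H_\kappa(\theta)=-\sum_e\cos\theta_e-\kappa\sum_P\cos\varepsilon_P,\qquad \varepsilon=\partial\theta+2\pi f .
$$

We claim that $\mathcal H_\kappa$ has a Gibbs state $\nu_\kappa$ that is a weak factor. The argument is Holley's, used on finite quotients as by Shriver [12].

The group $\Gamma$ is residually finite and has a torsion-free subgroup of finite index. Hence it has normal subgroups whose quotients are closed tiled surfaces with injectivity radii tending to infinity. On each surface, run the heat-bath dynamics of the bonds from independent uniform angles. The relative entropy with respect to equilibrium starts below a constant $K_{\kappa,T}$ per bond. It decreases at a rate at least the sum over bonds $e$ of the relative entropy between the current law and that law with $e$ resampled. All bonds contribute equally by symmetry. So at some time $t'\le t$ each term is at most $K_{\kappa,T}/t$, and Pinsker's inequality bounds the corresponding total variation distance by $(K_{\kappa,T}/t)^{1/2}$.

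Now let the surfaces grow along a subsequence on which $t'$ converges. The local limit is the infinite-lattice dynamics at a finite time, which is an equivariant function of independent noise. A further limit $t\to\infty$ is a weak factor that is invariant under resampling of each bond. This is the required Gibbs state.

Write $j=\sin\theta$ for the current and $F=\nabla\mathcal H_\kappa=j+\kappa\,\partial^*\sin\varepsilon$. For a finitely supported bond field $a$, a change of variables and an integration by parts give, under $\nu_\kappa$,

$$
\mathbb E\,e^{-[\mathcal H_\kappa(\theta+a)-\mathcal H_\kappa(\theta)]/T}=1,\qquad
\mathbb E(F\cdot a)^2\le T\big(\|a\|^2+\kappa\|\partial a\|^2\big). \tag{7}
$$

These relations have two consequences that are uniform in $\kappa$.

The first is that the current has a stream function up to thermal noise. There is a plaquette field $h$ of mean zero, an equivariant function of $\theta$, with

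$$
j=\partial^*h+r,\qquad \mathbb E\,r_e^2\le T. \tag{8}
$$

To see this, set $Q=1-\partial^*\partial/2p$. Then

$$
Q^Lj=j-\partial^*h_L,\qquad h_L=\frac1{2p}\sum_{k<L}\Big(1-\frac{\partial\partial^*}{2p}\Big)^k\partial j .
$$

By Eq. (5), the operator in parentheses is a strict contraction on plaquette fields of mean zero, uniformly over weak factors. Thus $h_L$ converges geometrically in mean square to a field $h$. For the same reason $Q^L\partial^*\sin\varepsilon\to0$. Hence $r_e=\lim F\cdot a_L$ with $a_L=Q^L\delta_e$. The fields $a_L$ have finite support and converge in $\ell^2$ to the projection $a_\infty$ of $\delta_e$ onto the kernel of $\partial$. Since $\|a_\infty\|\le1$, Eq. (7) gives Eq. (8).

The second consequence is that nearly all bonds lie where the sine is increasing:

$$
\mathbb P(|\theta_e|>3/2)\le KT. \tag{9}
$$

This is the only place where $p\ge6$ is used. Let $G=(\partial\partial^*)^{-1}$ be the Green function of the dual lattice. Symmetry gives $p(G_{PP}-G_{PP'})=1$ for adjacent plaquettes. From $a_\infty=\delta_e-\partial^*G\partial\delta_e$ we get $\|a_\infty\|^2=(a_\infty)_e=1-2/p$. After normalizing its value at $e$ to one, the squares of its other values sum to $2/(p-2)\le1/2$. A multiple of $a_L$ with large $L$ is therefore a finitely supported field $a$ with

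$$
a_e=1,\qquad \sum_{e'\ne e}a_{e'}^2+\kappa\|\partial a\|^2\le0.55 .
$$

Treating the bond $e$ exactly and all other terms by Taylor's theorem, we find

$$
\begin{aligned}
\mathcal H_\kappa(\theta+\omega a)-\mathcal H_\kappa(\theta)\le{}&\omega F\cdot a+0.275\,\omega^2\\
&+(1-\cos\omega)\cos\theta_e-(\omega-\sin\omega)\sin\theta_e .
\end{aligned}
$$

For $3/2\le\theta_e\le5/2$ take $\omega=\pi$. The second line is then below $-2.99$, while $0.275\,\omega^2<2.72$. For $5/2\le\theta_e\le\pi$ take $\omega=\pi/2$. The second line is then below $-0.80$, while $0.275\,\omega^2<0.68$. In both cases, either $|F\cdot a|>0.01$ or the shift lowers the energy by more than $0.06$. By Eq. (7) these events have probabilities $O(T)$ and at most $e^{-0.06/T}$. Negative angles are treated with $-\omega$, and Eq. (9) follows.

Let $\nu$ be a weak limit of $\nu_\kappa$ as $\kappa\to\infty$. It is a weak factor. It obeys Eq. (8) because $h_L$ converges uniformly, and it obeys Eq. (9) because that event is open.

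The flux constraint also holds exactly under $\nu$. Take a path of $M$ distinct plaquettes and condition on all bonds except the $M-1$ that it crosses. The $M$ angles $\varepsilon_P$ are then free, apart from their sum modulo $2\pi$. So the minimum of $\sum_P(1-\cos\varepsilon_P)$ is at most $\pi^2/2M$. As $\kappa\to\infty$, the conditional mean of this sum approaches its minimum, uniformly in the conditioning. Hence $\mathbb E(1-\cos\varepsilon_P)\le\pi^2/2M^2$ under $\nu$ for every $M$, and $\varepsilon\equiv0$ modulo $2\pi$.

Since the plane is simply connected, $\theta$ now determines $\phi$ up to a global rotation. We choose that rotation uniformly and call the resulting law $\mu$. Rotating one spin does not change $\varepsilon$, so every $\nu_\kappa$ is invariant under the single-spin heat-bath update of Eq. (1). This invariance passes to the limit, and $\mu$ is a Gibbs state. Its mean vorticity is $f$ because $\mathbb E\,\theta_e=0$.

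We next need a geometric property of the regions where spins might rearrange. Call a site $x$ of a set $W$ *exposed* if it has a neighbor $y\notin W$ whose only neighbor in $W$ is $x$. For every finite $W$,

$$
\#\{\text{exposed sites of }W\}\ge c_0|W|, \tag{10}
$$

with $c_0>0$ depending only on the tiling.

Consider first a closed half-plane with the site $x$ on its boundary. Some bond $xy$ makes an angle at most $\pi/q$ with the outward normal, so $y$ lies outside. Drop the perpendicular from $y$ to the boundary. A hyperbolic triangle has angle sum below $\pi$, so the angle at $y$ between this perpendicular and $yx$ is less than $\pi/q$. The circle through $x$ centered at $y$ therefore meets the half-plane in an arc of angle less than $2\pi/q$, with $x$ as an endpoint. All other neighbors of $y$ lie outside the half-plane. By compactness, the same conclusion holds whenever the boundary passes within some fixed distance $\delta_0$ of $x$.

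Thus every site of $W$ within $\delta_0$ of the boundary of its convex hull is exposed. If the hull is a segment or a point, this covers all of $W$. Otherwise the hull has $m$ vertices, all exposed, and area less than $\pi m$. The remaining sites are centers of disjoint discs of fixed radius inside the hull, so they number at most $Km$. This proves Eq. (10).

The same property holds for sparse random sets. There are $\rho_0,c_1>0$ such that any weak factor set of sites $S$ with density $\rho<\rho_0$ satisfies

$$
\rho'\equiv\mathbb P(x\text{ is exposed in }S)\ge c_1\rho . \tag{11}
$$

That sparse factors of independent noise behave like finite sets is a theorem of Frączyk [13], building on the entropy inequalities of Ref. [14]. We give a direct proof of the case we need. Like his, it reveals the bits in random order.

It suffices to treat a finite-range rule with $\rho>0$. Order the bits $\xi_i=\pm1$ by independent uniform time stamps. For an event $\mathcal A$ depending on finitely many bits, define

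$$
v_{\mathcal A}(i)=\mathbb E[\xi_i\mid\text{stamps, earlier bits},\mathcal A].
$$

For $\mathcal A\subset\mathcal A'$, the chain rule for relative entropy and Pinsker's inequality give

$$
\mathbb E\big[\|v_{\mathcal A}-v_{\mathcal A'}\|^2;\mathcal A\big]\le2\,\mathbb P(\mathcal A)\ln\frac{\mathbb P(\mathcal A')}{\mathbb P(\mathcal A)} . \tag{12}
$$

Write $v_x$ for the vector of the event $\{x\in S\}$, and put $\Lambda=\ln(1/\rho)$. Then

$$
\rho\Lambda\le\mathbb E[\|v_x\|^2;x\in S]\le2\rho\Lambda .
$$

The upper bound is Eq. (12) with $\mathcal A'$ the whole space. The lower bound holds because a bit of mean $v$ has relative entropy at most $v^2$ with respect to a fair bit.

When $\mathcal A'=\{x\in S\}$, the right side of Eq. (12) is at most $\rho$. Apply this to $\mathcal A=\{x,x'\in S\}$ and use the triangle and Cauchy–Schwarz inequalities. Then apply it to $\mathcal A=\{x\text{ exposed}\}$. The results are

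$$
\mathbb E\Big[\sum_i|v_x(i)^2-v_{x'}(i)^2|;\,x,x'\in S\Big]\le6\rho\sqrt\Lambda ,
$$

$$
\mathbb E[\|v_x\|^2;x\text{ exposed}]\le4\rho'\ln(1/\rho')+2\rho\le4\rho'\Lambda+4\rho .
$$

For a fixed bit $i$ and a level $\tau>0$, the set $W=\{x\in S:v_x(i)^2>\tau\}$ is finite. A site exposed in $W$ is exposed in $S$ unless a site of $S\setminus W$ lies within two steps. Integrating Eq. (10) over $\tau$ gives

$$
c_0\sum_{x\in S}v_x(i)^2\le\sum_{x\text{ exposed}}v_x(i)^2+\sum_{x,x'}|v_x(i)^2-v_{x'}(i)^2| ,
$$

where the last sum is over pairs in $S$ at most two steps apart. Sum over the bits on one directed bond and take expectations. By invariance, the sum over $x$ may be exchanged for a sum over all bits at fixed $x$, with the same factor in each term. We obtain

$$
c_0\rho\Lambda\le4\rho'\Lambda+4\rho+6q^2\rho\sqrt\Lambda ,
$$

which gives Eq. (11) when $\Lambda$ is large.

We now turn to the autocorrelation. Start the Metropolis dynamics from $\mu$, fix $t$, and let $u_x=\phi_x(t)-\phi_x(0)\in(-\pi,\pi]$. Put

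$$
D(t)=\mathbb E\,u_x^2,\qquad \rho(\tau)=\mathbb P(|u_x|>\tau).
$$

We will show that there are $\delta,K_2>0$, depending only on the tiling, such that

$$
D(t)+T\le\delta\quad\Longrightarrow\quad D(t)\le K_2T . \tag{13}
$$

Let $\alpha$, $\eta$, and $s$ be the changes of $\theta$, $h$, and $r$ between the two times, and let $b=\partial^*\eta$. These fields and $u$ are equivariant functions of $\theta(0)$ and the noise, so jointly they form a weak factor. The change in the current is $b+s$, and it is bounded by $|u_x|+|u_y|$. Equations (8) and (5) give

$$
\mathbb E\,s_e^2\le4T,\qquad \mathbb E\,\eta_P^2\le K(D+T). \tag{14}
$$

Call a bond *good* if $|\theta_e|\le3/2$ at both times. On a good bond $|\alpha|\le3<\pi$ and $\alpha\equiv du$ modulo $2\pi$. The mean value theorem gives

$$
b=k\alpha-s,\qquad k_0\le k\le1,\qquad k_0=\cos(3/2)>0 . \tag{15}
$$

Call a good bond *regular* if $|u|\le1$ at both ends, in which case $\alpha=du$ exactly. By Eq. (9), a bond fails to be regular with probability at most $2\rho(1)+KT$.

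Equation (15) is a noisy Cauchy–Riemann equation for the pair $(u,\eta)$. From it we derive two opposing bounds on $\rho(\tau)$. The first is modeled on the Yang–Yau inequality, which bounds the degree of a holomorphic map from below by a spectral gap [15]. For $0<\tau\le1$ it states that

$$
\rho(\tau)\le K_1\big[\rho(1)+T/\tau^2\big]\qquad\text{if } D+T\le c\,\tau^2, \tag{16}
$$

where $K_1$ does not depend on $\tau$.

Let $A$ and $B$ be $u$ and $\eta$ clipped to $[-\tau,\tau]$, and put $X=(dA)(\partial^*B)$. On a regular bond, $X$ can be negative only if $\alpha$ and $b$ have opposite signs. In that case $k|\alpha|+|b|=|s|$, so $X\ge-s^2/k_0$. On any bond $|X|\le4\tau^2$. Since $\mathbb EX=0$ by Eq. (6), the positive part obeys

$$
\mathbb EX_+\le K[T+\tau^2\rho(1)] .
$$

Define the corner field $g_{x,P}=\min\{\tau/2,\max(|u_x|,|\eta_P|)\}$. On a regular bond,

$$
\operatorname{osc}_eg\le\min\{\tau/2,\max(|\alpha|,|b|)\}.
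$$

If this oscillation is nonzero, then $|u|,|\eta|<\tau/2$ at one of the four corners. It follows that $|dA|\ge\min(|\alpha|,\tau/2)$ and $|\partial^*B|\ge\min(|b|,\tau/2)$. There are now two cases. If $|s|\ge k_0|\alpha|/2$, then $\operatorname{osc}_eg\le3|s|/k_0$. Otherwise $\alpha$ and $b$ have the same sign and $k_0|\alpha|/2\le|b|\le3|\alpha|/2$, so $X\ge(k_0/2)^2(\operatorname{osc}_eg)^2$.

On bonds that are not regular we use $\operatorname{osc}_eg\le\tau/2$. Equation (5) then yields

$$
\operatorname{Var}g\le K[T+\tau^2\rho(1)] .
$$

If $D+T\le c\tau^2$, Eq. (14) and Chebyshev's inequality give $\mathbb P(g\le\tau/4)\ge1/2$. Also $\mathbb P(g=\tau/2)\ge\rho(\tau)$. Hence $\operatorname{Var}g\ge\tau^2\rho(\tau)/32$, which proves Eq. (16).

The second bound is a form of unique continuation, in the spirit of Ref. [16]. With $\gamma=(1+3q/k_0)^{-1}$ and $0<\tau\le1$, it states that

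$$
\rho(\gamma\tau)\ge(1+c_2)\rho(\tau)-KT/\tau^2\qquad\text{if }\rho(\tau)<\rho_0 . \tag{17}
$$

Let $S=\{x:|u_x|>\tau\}$, and let $y\notin S$ have exactly one neighbor $x$ in $S$. Suppose that all bonds at $y$ are good and have $|s|\le\gamma\tau$. Suppose also that $|u|\le\gamma\tau$ at $y$ and at its neighbors other than $x$. Each of the other $q-1$ bonds at $y$ then has a current change of at most $2\gamma\tau$. The field $b$ sums to zero over the bonds leaving $y$, so the current change on $yx$ is at most $3q\gamma\tau$. Equation (15) gives $|u_x|\le\gamma\tau(1+3q/k_0)=\tau$, a contradiction.

So every such $y$ either touches a bond that is not good or has $|s|>\gamma\tau$, or else lies within one step of a site with $\gamma\tau<|u|\le\tau$. Distinct exposed sites give distinct sites $y$, so by Eq. (11) these $y$ have density at least $c_1\rho(\tau)$. Using Eqs. (9) and (14), we get

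$$
c_1\rho(\tau)\le(q+1)[\rho(\gamma\tau)-\rho(\tau)]+KT/\tau^2 .
$$

This is Eq. (17) with $c_2=c_1/(q+1)$.

Fix an integer $\ell$ with $(1+c_2)^\ell\ge K_1+1$. Choose $\delta$ so small that $D+T\le\delta$ implies both $\rho(\gamma^\ell)<\rho_0$ and the condition of Eq. (16) at $\tau=\gamma^\ell$. Iterating Eq. (17) from $\tau=1$ and comparing with Eq. (16) gives

$$
(K_1+1)\rho(1)-KT\le\rho(\gamma^\ell)\le K_1\rho(1)+KT .
$$

Therefore $\rho(1)\le KT$.

To finish the proof of Eq. (13), apply Eq. (6) with $A$ equal to $u$ clipped to $[-1,1]$ and with $B=\eta$. On regular bonds,

$$
(dA)\,b=\alpha(k\alpha-s)\ge k_0\alpha^2/2-s^2/2k_0 .
$$

The other bonds have probability at most $KT$, and on them $|(dA)\,b|\le2(2+|s|)\le5+s^2$. It follows that $\mathbb E(dA)^2\le KT$. By reversibility $u$ is symmetric, and it has no atom at $\pi$, so $\mathbb EA=0$. Equation (5) now gives $\mathbb EA^2\le KT$. Hence $D\le\mathbb EA^2+\pi^2\rho(1)\le K_2T$, as claimed.

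The function $D(t)$ is continuous and starts at zero. If $(K_2+1)T<\delta$, Eq. (13) forbids the values in $(K_2T,\delta-T]$, so $D(t)\le K_2T$ for all $t$. At the remaining temperatures the bounds (2) are trivial once $K$ is enlarged. The first bound follows from $C\ge1-D/2$. The third follows because $\alpha=du$ sums to zero around any plaquette whose bonds are all regular, which leaves $n_P$ unchanged.

For the second bound, the spectral theorem shows that $C(\infty)$ is the squared norm of the projection of $e^{i\phi_x}$ onto the functions invariant under the dynamics. Such a function has zero Dirichlet form, so it does not depend on any single spin, nor therefore on any finite set of spins. It is thus measurable with respect to the tail $\sigma$-field, which labels the pure states [9]. Hence $q_{EA}\ge C(\infty)\ge1-KT$. By Jensen's inequality, the same bound holds for the mean squared magnetization of every spin in any finite patch whose exterior is clamped to a sample from $\mu$.

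It remains to treat the spin-glass susceptibility, for which we use the complex rotation of McBryan and Spencer [17]. In the upper half-plane, place $x$ at $i$ and $y$ at $ie^R$, and let $w(\zeta)$ be $\ln|\zeta|$ clipped to $[0,R]$. Its hyperbolic gradient has size at most $\operatorname{Im}\zeta/|\zeta|$, a quantity that varies by a bounded factor over bounded distances. The square of this quantity integrates to $\pi R$ over $1<|\zeta|<e^R$. Hence $|dw|\le K$ and $\|dw\|^2\le K(R+1)$.

Let $\Theta$ be the sum of $\theta_e$ along a path from $y$ to $x$. For finitely supported $a$, shifting the contours by $\theta\to\theta+ia$ under $\nu_\kappa$ gives

$$
\ln|\mathbb Ee^{i\Theta}|\le-\sum_{\rm path}a_e+\frac1T\sum_e(\cosh a_e-1)+\frac\kappa T\sum_P\big[\cosh(\partial a)_P-1\big].
$$

Let $a$ tend to $cT\,dw$ in $\ell^2$. The last term vanishes because $\partial dw=0$, and the right side becomes at most $-cTR+Kc^2T(R+1)$. Taking $c$ small and then $\kappa\to\infty$ proves Eq. (3). On an open patch the shift $\phi\to\phi+icTw$ gives the same bound directly. The $m$th closest site to $x$ lies at distance at least $\ln(m/K)$, and summing over sites gives Eq. (4).

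For any $N$ sites, the overlap $\Omega=N^{-1}\sum_xe^{i(\phi_x-\phi'_x)}$ of two independent samples from $\mu$ therefore satisfies $\mathbb E|\Omega|^2\le KN^{-cT}$. Suppose that $\mu$ were a mixture of countably many pure states $\lambda$ and their rotations, with total weights $w_\lambda>0$. Put $q_\lambda=N^{-1}\sum_x|\langle e^{i\phi_x}\rangle_\lambda|^2$. Both samples come from rotations of $\lambda$ with probability $w_\lambda^2$, so Jensen's inequality gives $\mathbb E|\Omega|^2\ge w_\lambda^2q_\lambda^2$. Each $q_\lambda$ then tends to zero as $N\to\infty$, and so does $\sum_\lambda w_\lambda q_\lambda$. But this sum is at least $1-KT>0$. The contradiction completes the proof of the theorem.

To summarize, the curvature-frustrated XY model on the infinite heptagonal lattice breaks rotational symmetry and ergodicity at positive temperature. In the state constructed here the autocorrelation never decays to zero, so no finite Arrhenius time describes it, and the vortices retain their pattern. Two independent replicas still have vanishing overlap. The result holds for every flux, including $f=0$: the freezing comes from negative curvature, and frustration is unable to prevent it.

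The proof gives only a very small lower bound on $T_g$, and it does not cover $p\le5$. It also does not identify $\mu$ with a limit of open patches, so it does not contradict the finite-size data of Ref. [1]. Whether $\chi_{SG}$ on such patches diverges with a power of $N$ smaller than one remains open.

---

[1] S. K. Baek, H. Shima, and B. J. Kim, Phys. Rev. E **79**, 060106(R) (2009); arXiv:0811.1895.

[2] C. G. Callan and F. Wilczek, Nucl. Phys. B **340**, 366 (1990).

[3] S. K. Baek, P. Minnhagen, and B. J. Kim, EPL **79**, 26002 (2007).

[4] R. Pemantle and J. E. Steif, Ann. Probab. **27**, 876 (1999); A. Hickey and J. Maciejko, arXiv:2606.27422.

[5] C. Garban and T. Spencer, *Continuous symmetry breaking along the Nishimori line*, arXiv:2109.01617.

[6] *Classical spin liquids from frustrated Ising models in hyperbolic space*, arXiv:2506.02113.

[7] B. Placke, G. M. Sommers, N. P. Breuckmann, T. Rakovszky, and V. Khemani, arXiv:2507.13342.

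[8] C. C. Wu, J. Stat. Phys. **85**, 251 (1996); X. Wang, Z. Nussinov, and G. Ortiz, arXiv:2610.26859, and references therein.

[9] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 2011); T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).

[10] P. Burton and A. S. Kechris, Ergodic Theory Dynam. Systems **40**, 2681 (2020).

[11] H. Kesten, Math. Scand. **7**, 146 (1959); A. S. Kechris and T. Tsankov, Proc. Amer. Math. Soc. **136**, 687 (2008).

[12] R. Holley, Commun. Math. Phys. **23**, 87 (1971); C. Shriver, arXiv:2011.00653.

[13] M. Frączyk, *Infinitesimal containment and sparse factors of iid*, arXiv:2512.09301.

[14] E. Csóka, V. Harangi, and B. Virág, Ann. Inst. Henri Poincaré Probab. Stat. **56**, 2428 (2020).

[15] P. C. Yang and S.-T. Yau, Ann. Scuola Norm. Sup. Pisa **7**, 55 (1980); for graphs, see G. Cornelissen, F. Kato, and J. Kool, arXiv:1211.2681.

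[16] S. Klassert, D. Lenz, N. Peyerimhoff, and P. Stollmann, arXiv:math-ph/0410022; A. Bou-Rabee, W. Cooperman, and S. Ganguly, arXiv:2309.13728.

[17] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).
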